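\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\phi=\varphi
\let\lra=\longrightarrow
\let\setminus=\smallsetminus
\newcommand{\nni}{\xrightarrow{\textnormal{\,n.n.i.\,}}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cE}{\mathscr E}
\newcommand{\cR}{\mathscr R}
\newcommand{\cX}{\mathscr X}

\begin{document}

\title{Graphs that force all forests of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $F$ is \emph{forcing} if every forest of copies of $F$ appears in all Ramsey graphs for $F$ with sufficiently many colours. Reiher, R\"odl, and Schacht proved that cycles and balanced, complete, multipartite graphs are forcing. We determine all forcing graphs that cannot be disconnected by deleting a vertex or the ends of an edge, and hence all $3$-connected ones. There is exactly one further example, the triangular prism. For every other such graph some forest with at most four members can be avoided. We also decide for which edges of a $4$-connected graph large books are unavoidable, and we extend the classification to graphs assembled from $4$-connected pieces.
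\end{abstract}

\maketitle

\section{Introduction}

Which small configurations are enforced by a global colouring property? A large chromatic number enforces every forest of given size and, by a theorem of Erd\H os~\cite{Er59}, nothing else. Ne\v set\v ril and R\"odl~\cite{NR76} and Diskin et al.~\cite{DHKZ} gave a similar answer for Ramsey graphs with respect to vertex colourings. For edge colourings, the girth Ramsey theorem of Reiher and R\"odl~\cite{RR} is the analogue of Erd\H os' theorem. We study for which graphs it has a converse.

\subsection{Forests of copies}
Graphs are finite, embeddings are injective maps sending edges to edges, and copies need not be induced. We write $G\nni(F)_r$ if every $r$-colouring of $E(G)$ has a monochromatic copy of $F$, and $G\lra(F)_r$ if there is always an induced one. A graph $H$ is \emph{unavoidable} for $F$ if for some $r$ every graph $G\nni(F)_r$ contains a copy of $H$.

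\begin{dfn}[Forests of copies]
A finite set of graphs is a \emph{forest of copies} if it has an enumeration $F_1,\dots,F_n$ such that each $F_j$ meets $F_1\cup\dots\cup F_{j-1}$ either in at most one vertex or in the two ends of an edge common to both. This intersection is the \emph{connector} of $F_j$. A graph $F$ is \emph{forcing} if the union of every forest of copies of $F$ is unavoidable for $F$.
\end{dfn}

By the girth Ramsey theorem, every graph unavoidable for $F$ is contained in a forest of copies of $F$. So the forcing graphs are those for which this necessary condition is sufficient. They were first investigated by Reiher, R\"odl, and Schacht, who proved the following~\cite[Theorem~1.3]{RRS}.

\begin{thm}[Reiher, R\"odl, and Schacht]\label{thm:RRS}
Cycles and balanced, complete, multipartite graphs with at least two edges are forcing. \qed
\end{thm}

They suggested that this might hold for a larger family of graphs. They also derived infinitely many non-forcing graphs from certain linear $3$-uniform hypergraphs~\cite[Theorem~1.4]{RRS}.

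\subsection{New results}
A connected graph with at least two edges is \emph{inseparable} if it stays connected whenever a vertex or both ends of an edge are deleted. These are the $(e,v)$-inseparable graphs of~\cite{RRS}. They include all $3$-connected graphs and all graphs in Theorem~\ref{thm:RRS}. The \emph{prism} consists of two disjoint triangles $a_1a_2a_3$, $b_1b_2b_3$ and the three edges $a_ib_i$. Our main result determines the exact range of Theorem~\ref{thm:RRS} among inseparable graphs.

\begin{thm}\label{thm:main}
An inseparable graph is forcing if and only if it is a cycle, a balanced, complete, multipartite graph, or the prism.

For every other inseparable graph $F$ there is a forest of at most four copies of $F$ such that for every $r$ some graph $G\lra(F)_r$ contains no copy of its union.
\end{thm}

The last assertion shows that the same list arises if one only considers induced Ramsey graphs. We prove that the prism is forcing in \S\ref{sec:pos} and complete the proof in \S\ref{sec:neg}.

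The decisive forests are books. For an edge $e$ of $F$, the \emph{book} $B_m(F,e)$ arises from $m$ disjoint copies of $F$ by identifying, for each end of $e$, the $m$ vertices corresponding to it. A \emph{non-neighbour} of $e$ is a vertex adjacent to neither end of $e$, and $e$ is \emph{dominating} if it has no non-neighbour.

\begin{thm}\label{thm:books}
Let $e$ be an edge of a $4$-connected graph $F$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $e$ is dominating, then $B_m(F,e)$ is unavoidable for $F$ for every $m$.
\item Otherwise, for every $r$ some graph $G\lra(F)_r$ contains no copy of $B_4(F,e)$.
\end{enumerate}
The number four is optimal: the complement $F$ of the Petersen graph is $4$-connected and has no dominating edge, but $B_3(F,e)$ is unavoidable for $F$.
\end{thm}

Almost all graphs are $4$-connected and have no dominating edge, so part~(b) describes the typical situation.

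\subsection{Separable graphs}
For separable graphs the answer also depends on how the pieces are put together. Let $F$ be the union of a forest of copies. A $4$-connected member $B$ is \emph{maximal} if it is not isomorphic to a proper subgraph of a member. If $B$ is complete multipartite and has vertex classes of distinct sizes $p$ and $q$, we define a digraph $D(B,p,q)$ on $V(F)$. Its arcs are the pairs $(x,z)$ such that, in some member isomorphic to $B$, the vertex $x$ is in a class of size $p$ and $z$ is in a class of size $q$.

\begin{thm}\label{thm:sep}
Let $F$ contain a cycle and be the union of a forest of copies each of whose members is $K_2$, a cycle, $K_4$, $K_{3,3}$, the prism, or $4$-connected. Then $F$ is forcing if and only if every maximal $4$-connected member $B$ is complete multipartite and each of its digraphs $D(B,p,q)$ contains a directed cycle, possibly of length two.
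\end{thm}

For instance, every connected outerplanar graph containing a cycle is forcing. The graph $K_{4,5}$ is not forcing, but one of the two ways of gluing two copies of it along an edge yields a forcing graph. Theorem~\ref{thm:sep} is proved in \S\ref{sec:sep}. We have not obtained a classification of all separable graphs.

\section{Forcing books and forests}\label{sec:pos}

\subsection{Free arcs}
As in~\cite[\S4]{RRS}, our colourings come from set mappings.

\begin{fact}\label{fact:DBE}
Suppose that every edge $f$ of a graph $G$ is assigned a set $K(f)\supseteq f$ of at most $\kappa$ vertices. Then $E(G)$ has a $\kappa^2$-colouring such that for every edge $f$ of a monochromatic subgraph $H$ no vertex of $K(f)\setminus f$ is adjacent in $H$ to an end of $f$.
\end{fact}

\begin{proof}
De Bruijn and Erd\H os~\cite[Theorem~3]{DE} proved that if each element of a set forbids at most $j$ others, then there is a $(2j+1)$-colouring in which no element forbids one of its own colour. Let $f$ forbid the other edges inside $K(f)$.
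\end{proof}

An \emph{arc} of a graph is an ordered pair of adjacent vertices. Let $(x,z)$ be an arc of a graph $A$ with at least three vertices. An arc $(u,v)$ of $G$ is \emph{$m$-rich} for $(A,x,z)$ if there are $m$ embeddings of $A$ into $G$ that send $(x,z)$ to $(u,v)$ and have otherwise disjoint images. We call $(x,z)$ \emph{free} if for every $m$ there is an $r$ with the following property: every graph $G$ has an $r$-colouring of its edges such that every embedding of $A$ with monochromatic image sends $(x,z)$ to an $m$-rich arc.

The next lemma is proved by the argument of~\cite[Lemma~4.2]{RRS}.

\begin{lemma}\label{lem:dom}
If $xz$ is a dominating edge of $A$, then $(x,z)$ is free.
\end{lemma}

\begin{proof}
For every arc $(u,v)$ of $G$ that is not $m$-rich, take a maximal family of embeddings as above. Let $K(uv)$ consist of $u$, $v$, and the images of the embeddings chosen for $(u,v)$ and $(v,u)$. Then $|K(uv)|\le 2m|V(A)|$, and we colour $G$ according to Fact~\ref{fact:DBE}. Suppose that an embedding with monochromatic image sends $(x,z)$ to an arc $(u,v)$ that is not $m$-rich. By maximality, the image contains a vertex of $K(uv)\setminus\{u,v\}$. As $xz$ is dominating, this vertex is adjacent to $u$ or $v$ in the image, a contradiction.
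\end{proof}

An edge is \emph{reversible} if some automorphism exchanges its ends.

\begin{fact}\label{fact:rev}
If $xz$ is a reversible edge of $A$ and all books $B_m(A,xz)$ are unavoidable for $A$, then $(x,z)$ is free.
\end{fact}

\begin{proof}
An arc of $G$ is $m$-rich if and only if its reverse is. Give one colour to all edges underlying $m$-rich arcs. The other edges contain no $B_m(A,xz)$, so boundedly many further colours suffice to colour them without a monochromatic copy of $A$.
\end{proof}

In particular, Theorem~\ref{thm:RRS} shows that all arcs of cycles are free.

\subsection{The prism}
Let $P$ be the prism. All its edges are reversible, and the edges $a_ib_i$ are dominating. The other six edges, which we call \emph{triangle edges}, are equivalent under automorphisms and have one non-neighbour each.

\begin{lemma}\label{lem:prism}
All arcs of the prism are free.
\end{lemma}

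\begin{proof}
By Lemma~\ref{lem:dom} and Fact~\ref{fact:rev} it suffices to colour every graph $G$ containing no $B_m(P,a_1a_2)$ with $O_m(1)$ colours so that no prism is monochromatic.

For $f\in E(G)$ take a maximal family of prisms that have $f$ as a triangle edge and are otherwise disjoint. Let $K(f)$ consist of their vertices and the ends of $f$. Then $|K(f)|\le 4m$, and
\begin{equation}\label{eq:hit}
\text{every prism having $f$ as a triangle edge meets $K(f)\setminus f$.}
\end{equation}
For $f=uv$ and $w\in K(f)\setminus f$, a \emph{link} for $(f,w)$ is an edge $u'v'$ disjoint from $\{u,v,w\}$ such that $uu'$, $vv'$, $u'w$, and $v'w$ are edges. Fix a maximal family of disjoint links for every such pair. Let $K^+(f)$ arise from $K(f)$ by adding the vertices of those of these families that have at most $4m$ members. Then $|K^+(f)|\le 4m+32m^2$, and we apply Fact~\ref{fact:DBE} to these sets.

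Suppose that a prism, labelled in the usual way, is monochromatic. Then $K^+(a_1a_2)$ avoids $a_3$, $b_1$, and $b_2$, so~\eqref{eq:hit} yields $b_3\in K(a_1a_2)$. Now $b_1b_2$ is a link for $(a_1a_2,b_3)$ that is disjoint from $K^+(a_1a_2)$. Thus the family chosen for this pair has more than $4m$ members, and one of them, say $b_1'b_2'$, is disjoint from $K(a_1a_3)$. The triangles $a_1a_2a_3$ and $b_1'b_2'b_3$ form a further prism. Since the original prism is monochromatic, $K(a_1a_3)$ avoids $a_2$ and $b_3$ as well. So the new prism violates~\eqref{eq:hit} for $f=a_1a_3$.
\end{proof}

\subsection{From books to forests}

\begin{lemma}\label{lem:forest}
Let $F$ be a graph and let $\cA$ be a finite nonempty set of graphs with minimum degree at least two. Suppose that every arc $(x,z)$ of every $A\in\cA$ is free, and that for every such arc and every ordering of $V(F)$ some embedding $\iota$ of $A$ into $F$ satisfies $\iota(x)<\iota(z)$. Then the union of every forest of copies of subgraphs of graphs in $\cA$ is unavoidable for $F$.
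\end{lemma}

\begin{proof}
By enlarging the members we may assume that they are copies of graphs in $\cA$. We may also assume that all connectors after the first are edges. Indeed, by gluing one or two auxiliary members along edges we can create an edge that meets the graph built so far in a prescribed vertex or not at all, and the next member can be glued along this edge.

Call an edge of $G$ \emph{$m$-good} if both its arcs are $m$-rich for all arcs of all $A\in\cA$. We claim that there is a number $c=c(m)$ such that every graph $G$ has a $c$-colouring in which monochromatic copies of $F$ consist of $m$-good edges. To see this, order $V(G)$ and take the common refinement of the colourings witnessing that the arcs are free. Refine it further by recording, for every edge $uv$ with $u<v$, the triples $(A,x,z)$ for which $(u,v)$ is $m$-rich. By the hypothesis on orderings, every triple is recorded at some edge of a monochromatic copy of $F$, and hence at all its edges. Since $(v,u)$ is $m$-rich for $(A,x,z)$ if and only if $(u,v)$ is $m$-rich for $(A,z,x)$, the claim follows.

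Consequently, if $G\nni(F)_{cr}$, then the graph $G'$ of $m$-good edges satisfies $G'\nni(F)_r$. We now argue by induction on the number of members. A single member is a subgraph of $F$. Suppose that $r$ colours enforce the union $H$ of all members but the last, and set $m=|V(H)|$. If $G\nni(F)_{cr}$, then $G'$ contains a copy of $H$. The edge corresponding to the last connector is $m$-good, so it offers $m$ otherwise disjoint candidates for the last member. One of them meets the copy of $H$ in this edge only.
\end{proof}

The ordering hypothesis is automatic for reversible edges of subgraphs of $F$. Taking $\cA=\{F\}$ we thus obtain the positive part of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:pos}
The inseparable graphs listed in Theorem~\ref{thm:main} are forcing. \qed
\end{cor}

\section{Ramsey graphs whose edges have companions}\label{sec:con}

The non-forcing graphs in~\cite{RRS} rest on the idea of letting each edge determine a third vertex, in such a way that the resulting triples form a linear hypergraph. Linearity is too restrictive for us. For example, the complement of a long cycle $C_n$ has $n$ non-dominating edges, so it would need $2n$ non-edges, but it has only $n$. The following proposition dispenses with linearity.

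\begin{prop}\label{prop:con}
Let $F$ be an ordered graph with at least three edges and no isolated vertices, and let $t\ge1$. For every $e\in E(F)$ let $Z_e\supseteq e$ be a set of at most $t+2$ vertices spanning no edge besides $e$. Then for all $r$ and $\ell$ there are an ordered graph $G\lra(F)_r$ and sets $Y(f)\subseteq V(G)\setminus f$ of size $3t$, one for each $f\in E(G)$, with the following property. If $W\subseteq V(G)$ satisfies $1\le|W|\le\ell$ and $G[W]$ has no isolated vertices, then one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item There is an order-preserving embedding $\iota$ of $G[W]$ into $F$ such that $\iota^{-1}(Z_{\iota(f)})\subseteq f\cup Y(f)$ for every edge $f$ of $G[W]$.
\item There is a partition $W=C\cup N\cup D$ with $C,D\ne\varnothing$ and no edges between $C$ and $D$, together with an embedding $\iota$ of $G[C\cup N]$ into $F$ such that $\iota(N)\subseteq Z_e$ for some $e\in E(F)$.
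\end{enumerate}
\end{prop}

We think of $Y(f)$ as the set of companions of $f$. The proof adapts the method of local modifications by which Hubi\v cka and Ne\v set\v ril~\cite{HN26} recently constructed Ramsey hypergraphs of large girth. The selection step, the reduction to pairs of hyperedges, and the separation of incompatible pairs are their ideas. To handle non-linear hypergraphs we glue by means of Otto's acyclic groups and start from the Ramsey theorem for structures with functions.

\subsection{Acyclic gluing}
Let $\Gamma$ be a group generated by a set $E$ of involutions. For $\alpha\subseteq E$ let $\Gamma[\alpha]$ be the subgroup generated by $\alpha$. A \emph{coset cycle} of length $n\ge2$ is a sequence $(g_i,\alpha_i)_{i\in\mathbb Z/n\mathbb Z}$ with $g_i\in\Gamma$ and $\alpha_i\subseteq E$ such that, for all $i$,
\[
g_{i+1}\in g_i\Gamma[\alpha_i]
\quad\text{and}\quad
g_i\Gamma[\alpha_{i-1}\cap\alpha_i]\cap g_{i+1}\Gamma[\alpha_i\cap\alpha_{i+1}]=\varnothing\,.
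\]

\begin{thm}[Otto~\cite{Ot12,Ot18}]\label{thm:Otto}
For every finite set $E$ and every $n$ there is a finite group that is generated by the elements of $E$, as distinct nontrivial involutions, and has no coset cycle of length at most $n$. \qed
\end{thm}

A graph is \emph{$\ell$-chordal} if it has no induced cycle whose length is in $[4,\ell]$. The following standard fact is obtained by taking a leaf of a clique tree and its neighbour.

\begin{fact}\label{fact:leaf}
A chordal graph that is not complete has two distinct maximal cliques $U$, $U'$ such that no edge joins $U\setminus U'$ to a vertex outside $U$. \qed
\end{fact}

We use Theorem~\ref{thm:Otto} through a coset construction, which also goes back to~\cite{Ot12}.

\begin{lemma}\label{lem:glue}
Let $\cE$ be a nonempty family of subsets of a finite set $V$, and let $d,\ell\ge1$. There are a finite nonempty set $\Omega$, a set $V'$, a map $\pi\colon V'\lra V$, and maps $\phi_\omega\colon V\lra V'$ for $\omega\in\Omega$, whose images cover $V'$ and which satisfy $\pi\circ\phi_\omega=\mathrm{id}$, such that the following holds.
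\begin{enumerate}[label=\upshape(\roman*)]
\item For $\omega\ne\omega'$ the set on which $\phi_\omega$ and $\phi_{\omega'}$ agree is empty or the intersection of a nonempty subfamily of $\cE$.
\item For all $h\in\cE$ and $\omega\in\Omega$ there are at least $d$ indices $\omega'$ such that $\phi_{\omega'}$ and $\phi_\omega$ agree on $h$.
\item The graph $J$ on $V'$ obtained by turning each set $\phi_\omega(V)$ into a clique is $\ell$-chordal, and each of its cliques is contained in one of these sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Otto} to $E=\cE\times[d]$ and $n=\max\{\ell,3\}$, and let $\Omega=\Gamma$ be the resulting group. For $v\in V$ set $\alpha_v=\{(h,i)\in E\colon v\in h\}$ and $\phi_\omega(v)=(v,\omega\Gamma[\alpha_v])$. Let $V'$ be the set of all these pairs and let $\pi$ be the first projection. The elements $\omega'=\omega\cdot(h,i)$ with $i\in[d]$ establish~(ii).

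An element $g$ of $\Gamma[\alpha]\cap\Gamma[\beta]$ outside $\Gamma[\alpha\cap\beta]$ would give the coset cycle $(1,\alpha),(g,\beta)$. Hence
\begin{equation}\label{eq:cap}
\Gamma[\alpha]\cap\Gamma[\beta]=\Gamma[\alpha\cap\beta]\,.
\end{equation}
Suppose that for $\omega\ne\omega'$ the agreement set $\Sigma$ is nonempty. By~\eqref{eq:cap} we have $1\ne\omega^{-1}\omega'\in\Gamma[\alpha]$ for $\alpha=\{(h,i)\colon\Sigma\subseteq h\}$. Thus some member of $\cE$ contains $\Sigma$. Every $v$ lying in all such members satisfies $\alpha\subseteq\alpha_v$ and therefore belongs to $\Sigma$. This proves~(i).

A vertex $(v,Q)$ lies in $\phi_\omega(V)$ if and only if $\omega\in Q$. So two vertices of $J$ are adjacent if and only if their cosets meet. Let $Q_1,\dots,Q_s$ be cosets of subgroups $\Gamma[\beta_1],\dots,\Gamma[\beta_s]$, where $3\le s\le n$, and suppose that there are elements $g_i\in Q_{i-1}\cap Q_i$, with indices read cyclically. Then $Q_{i-1}\cap Q_i=g_i\Gamma[\beta_{i-1}\cap\beta_i]$. As $(g_i,\beta_i)_i$ is not a coset cycle, we have $Q_{i-1}\cap Q_i\cap Q_{i+1}\ne\varnothing$ for some $i$.

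For $s\ge4$ this shows that $J$ is $\ell$-chordal. For $s=3$ it shows that three pairwise intersecting cosets have a common element. Since nonempty intersections of such cosets are again such cosets, induction extends this to any number of cosets, and~(iii) follows.
\end{proof}

\subsection{Local modifications}
Fix $F$, $t$, the sets $Z_e$, $r$, and $\ell$ as in Proposition~\ref{prop:con}. For the rest of \S\ref{sec:con} hypergraphs are ordered and $k$-uniform with $k=3t+2$, and their copies respect the ordering. The \emph{core} of a hyperedge is the pair formed by its $(t+1)$-st and $(2t+2)$-nd vertices. A hypergraph is \emph{proper} if no core of a hyperedge is contained in another hyperedge.

We extend every set $Z_e$ by new vertices, used for this edge only, to a $k$-set $h_e$. Since $|Z_e\setminus e|\le t$, we can insert the new vertices into the ordering so that the core of $h_e$ is $e$. The sets $h_e$ form a proper hypergraph $S$ with $h_e\cap V(F)=Z_e$. For a system $\cX$ of copies of $S$ in a hypergraph $X$, the relation $\cX\lra(S)_r$ means that every $r$-colouring of $E(X)$ makes some member of $\cX$ monochromatic.

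Whenever Lemma~\ref{lem:glue} is applied to an ordered set $V$, we order $V'$ according to $\pi$ and break ties arbitrarily. Then the maps $\phi_\omega$ are increasing and preserve cores.

\begin{lemma}\label{lem:mod}
Let $X$ be a proper hypergraph on $V$ with a system $\cX=\cX^1\cup\dots\cup\cX^s\lra(S)_r$. Let $X^1,\dots,X^s$ be subhypergraphs on $V$ such that $X^j$ contains all members of $\cX^j$. Suppose that the set $\cE$ of hyperedges common to all $X^j$ is nonempty, and that every other hyperedge of $X$ belongs to exactly one $X^j$.

Then, for the maps $\phi_\omega$ provided by Lemma~\ref{lem:glue} with $d$ sufficiently large, there is a function $j\colon\Omega\lra[s]$ such that
\[
X'=\bigcup_{\omega\in\Omega}\phi_\omega(X^{j(\omega)})
\quad\text{and}\quad
\cX'=\bigl\{\phi_\omega(M)\colon \omega\in\Omega,\ M\in\cX^{j(\omega)}\bigr\}
\]
satisfy $\cX'\lra(S)_r$. Moreover, every hyperedge of $X'$ whose core lies in $\phi_\omega(V)$ belongs to $\phi_\omega(X^{j(\omega)})$. In particular, $X'$ is proper.
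\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}(ii) we have $|\Omega|\ge d$, and there are at most $|\cE||\Omega|/d$ sets $\phi_\omega(h)$ with $h\in\cE$. An $r$-colouring of these sets induces, for every $\omega$, a colouring of $\cE$. At least $\gamma|\Omega|$ indices induce the same one, where $\gamma=r^{-|\cE|}$. If the values $j(\omega)$ are chosen independently and uniformly, then the probability that $j$ omits some value on these indices is at most $s\exp(-\gamma|\Omega|/s)$. For large $d$ we have
\[
r^{|\cE||\Omega|/d}\cdot s\exp(-\gamma|\Omega|/s)<1\,.
\]
So we can fix $j$ such that for every $r$-colouring of $E(X')$ there are indices $\omega_1,\dots,\omega_s$ with $j(\omega_i)=i$ that induce the same colouring of $\cE$. Giving each $h\in E(X^i)$ the colour of $\phi_{\omega_i}(h)$ then defines a colouring of $X$. Some $M\in\cX^i$ is monochromatic, and hence so is $\phi_{\omega_i}(M)\in\cX'$.

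Now suppose that the core of a hyperedge $\phi_{\omega'}(h)$ lies in $\phi_\omega(V)$, where $\omega\ne\omega'$. Then $\phi_\omega$ and $\phi_{\omega'}$ agree on the core of $h$. Since $X$ is proper, Lemma~\ref{lem:glue}(i) shows that $h\in\cE$ and that they agree on all of $h$.
\end{proof}

\subsection{The initial hypergraph}
We consider structures with relations and with functions whose values are sets of vertices. A substructure is closed under the functions and carries the induced relations and functions.

\begin{thm}[Hubi\v cka and Ne\v set\v ril~{\cite[Theorem~2.19]{HN19}}, see also~{\cite[\S2]{EHN}}]\label{thm:HN}
For all finite linearly ordered structures $\mathbf A$, $\mathbf B$ in the same language and every $r$ there is a finite linearly ordered structure $\mathbf C$ such that, for every $r$-colouring of its substructures isomorphic to $\mathbf A$, some substructure isomorphic to $\mathbf B$ is monochromatic. \qed
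\end{thm}

\begin{lemma}\label{lem:base}
There are a proper hypergraph $R$ and a system $\cR\lra(S)_r$ covering all hyperedges of $R$ such that the following holds.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item For $M\in\cR$ and $h\in E(R)$ the set $h\cap V(M)$ is contained in a hyperedge of $M$.
\item If any two hyperedges in a set $\mathscr H\subseteq E(R)$ belong to a common member of $\cR$, then some member of $\cR$ contains all of $\mathscr H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf B$ be the ordered set $V(S)$ equipped with a relation $\varrho$ and a binary function $\eta$. The relation consists of all $k$-tuples, repetitions allowed, whose entries lie in a common hyperedge. We set $\eta(x,z)=h_{xz}$ if $x<z$ and $xz\in E(F)$, and $\eta(x,z)=\varnothing$ otherwise. The sets $h_e$ are substructures, they are all isomorphic to one structure $\mathbf A$, and there are no further copies of $\mathbf A$ in $\mathbf B$.

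Take $\mathbf C$ from Theorem~\ref{thm:HN}. Let $X$ be the hypergraph of the copies of $\mathbf A$ in $\mathbf C$, and let $\cX\lra(S)_r$ be the system given by the copies of $\mathbf B$. A hyperedge containing the core of $h$ is closed under $\eta$ and thus contains $h$, so $X$ is proper. If $h\cap V(M)$ is nonempty, then a $k$-tuple listing its elements belongs to $\varrho$, so~(R1) holds for $X$ and $\cX$.

Apply Lemma~\ref{lem:mod} with all $X^j$ equal to $X$ and with the partition of $\cX$ into singletons. Let $\cR=\cX'$ and let $R$ be the union of its members. For $\omega'\ne\omega$ the intersection $\phi_{\omega'}(V)\cap\phi_\omega(V)$ is contained in the $\phi_\omega$-image of a hyperedge of $X$. Hence~(R1) is inherited.

For~(R2) we may assume $|\mathscr H|\ge2$. The set $\bigcup\mathscr H$ is a clique of $J$ and thus lies in some $\phi_\omega(V)$. Two distinct hyperedges from $\mathscr H$ have more than $k$ vertices together, so no other set $\phi_{\omega'}(V)$ contains both. Their common member is, therefore, the unique member chosen at $\omega$.
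\end{proof}

\subsection{Proof of the proposition}
It remains to separate, one after another, the pairs of hyperedges of $R$ that lie in no common member.

\begin{proof}[Proof of Proposition~\ref{prop:con}]
Let $\{a_1,b_1\},\dots,\{a_T,b_T\}$ be these pairs. For $i=0,\dots,T$ we construct a proper hypergraph $X_i$ with a system $\cX_i\lra(S)_r$, a map $\lambda_i\colon V(X_i)\lra V(R)$, and a set of increasing maps $\sigma\colon V(R)\lra V(X_i)$ with $\lambda_i\circ\sigma=\mathrm{id}$. These maps are called \emph{sheets}, and we require the following.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item Every vertex and every hyperedge of $X_i$, and every member of $\cX_i$, is the image under a sheet of a vertex or hyperedge of $R$, or of a member of $\cR$, respectively.
\item Every hyperedge of $X_i$ whose core lies in the image of a sheet $\sigma$ has the form $\sigma(h)$ with $h\in E(R)$. The set $E_\sigma=\{h\in E(R)\colon\sigma(h)\in E(X_i)\}$ includes none of the pairs $\{a_1,b_1\},\dots,\{a_i,b_i\}$.
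\item The set on which two distinct sheets agree is contained in a hyperedge of $R$.
\item The graph $L_i$ on $V(X_i)$ obtained by turning the image of every sheet into a clique is $\ell$-chordal, and each of its cliques lies in the image of a sheet.
\end{enumerate}
We start with $X_0=R$, $\cX_0=\cR$, and the identity as the only sheet.

Given $X_{i-1}$, write $V=V(X_{i-1})$. Let $X^1$ arise by deleting the hyperedges that $\lambda_{i-1}$ maps to $a_i$, and $X^2$ by deleting those mapped to $b_i$. By~(S1) every member of $\cX_{i-1}$ is contained in $X^1$ or $X^2$. These two hypergraphs share a hyperedge, because $S$ has at least three. So Lemma~\ref{lem:mod} applies and yields $X_i$ and $\cX_i$. We set $\lambda_i=\lambda_{i-1}\circ\pi$ and take the maps $\phi_\omega\circ\sigma$ as the new sheets.

Property~(S1) is clear. Property~(S2) follows from the second assertion of Lemma~\ref{lem:mod}, which also shows that $E_{\phi_\omega\circ\sigma}$ is a subset of $E_\sigma$ omitting $a_i$ or $b_i$. For~(S3) consider two distinct sheets $\phi_\omega\circ\sigma$ and $\phi_{\omega'}\circ\sigma'$. If $\omega=\omega'$, we use induction. Otherwise $\sigma$ maps their agreement set into that of $\phi_\omega$ and $\phi_{\omega'}$. The latter lies in a hyperedge of $X_{i-1}$, and we apply $\lambda_{i-1}$.

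Hyperedges of $X_{i-1}$ are cliques of $L_{i-1}$. By Lemma~\ref{lem:glue}(i), therefore, each set $\phi_\omega(V)$ induces a copy of $L_{i-1}$ in $L_i$, and two such sets with distinct indices intersect in a clique of $L_i$. As $L_i\subseteq J$, the assertion on cliques in~(S4) follows from Lemma~\ref{lem:glue}(iii).

Suppose that $L_i$ has an induced cycle $Q$ whose length is in $[4,\ell]$. By induction it lies in no set $\phi_\omega(V)$, so the chordal graph $J[V(Q)]$ is not complete. The two cliques provided by Fact~\ref{fact:leaf} lie in sets $\phi_\omega(V)$ and $\phi_{\omega'}(V)$, and $\omega\ne\omega'$ by their maximality. Their intersection is thus a clique of $L_i$ separating $Q$, which is impossible. This proves~(S4) and completes the construction.

Let $G$ be the ordered graph on $V(X_T)$ whose edges are the cores, and write $\lambda=\lambda_T$. Since $X_T$ is proper, every edge $f$ is the core of a unique hyperedge, which we denote by $f\cup Y(f)$ with $Y(f)\cap f=\varnothing$. By~(S2) and~(R2), for every sheet $\sigma$ there is a member $M_\sigma\in\cR$ with $E_\sigma\subseteq E(M_\sigma)$. In particular, the image of a sheet spans at most $|E(F)|$ edges of $G$. So the cores of every member of $\cX_T$ form an induced copy of $F$, and $G\lra(F)_r$.

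Suppose that a set $U$ lies in the image of a sheet $\sigma$ and that $G[U]$ has no isolated vertices. By~(S2), composing $\lambda$ with the isomorphism from $M_\sigma$ to $S$ gives an order-preserving embedding $\iota$ of $G[U]$ into $F$. For every edge $f$ of $G[U]$, the set $f\cup Y(f)$ is the $\sigma$-image of the hyperedge of $M_\sigma$ that corresponds to $h_{\iota(f)}$. Hence $\iota^{-1}(Z_{\iota(f)})\subseteq f\cup Y(f)$.

Finally, let $W$ be as in the proposition. If $W$ is a clique of $L_T$, then~(a) follows by taking $U=W$. Otherwise apply Fact~\ref{fact:leaf} to the chordal graph $L_T[W]$. We obtain maximal cliques $U$, $U'$, which lie in the images of distinct sheets $\sigma$, $\sigma'$. Set $C=U\setminus U'$, let $N$ be the set of vertices in $W\setminus C$ with a $G$-neighbour in $C$, and set $D=W\setminus(C\cup N)$. Since $G\subseteq L_T$, we have $N\subseteq U\cap U'$ and $D\supseteq U'\setminus U\ne\varnothing$.

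The graph $G[C\cup N]$ has no isolated vertices, so the previous paragraph embeds it into $F$ by a map $\iota$. By~(S3) the set $\lambda(N)\subseteq V(M_\sigma)$ lies in a hyperedge of $R$, and by~(R1) it lies in a hyperedge of $M_\sigma$. Thus $\iota(N)\subseteq h_e\cap V(F)=Z_e$ for some $e$, and~(b) holds.
\end{proof}

\section{Ramsey graphs containing no large books}\label{sec:neg}

\subsection{Excluding books}

\begin{lemma}\label{lem:nobook}
Let $y$ be a non-neighbour of an edge $e_0$ of a graph $F$. Suppose that $F$ is $4$-connected, or that $F$ is regular and $3$-connected and $F-(e_0\cup\{y\})$ is connected. Then for every $r$ some graph $G\lra(F)_r$ contains no copy of $B_4(F,e_0)$.
\end{lemma}

\begin{proof}
Let $O$ be the orbit of $e_0$ under $\mathrm{Aut}(F)$. For $e\in O$ let $Z_e$ be the image of $e_0\cup\{y\}$ under some automorphism sending $e_0$ to $e$. For all other edges set $Z_e=e$. Order $F$ arbitrarily and apply Proposition~\ref{prop:con} with $t=1$ and $\ell=|V(F)|$.

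Let $F_\star$ be a copy of $F$ in $G$ and suppose that alternative~(b) holds for $W=V(F_\star)$. Then $N$ separates $F_\star$ and $|N|\le3$, so $F$ is not $4$-connected and the second hypothesis applies. All $F_\star$-neighbours of vertices in $C$ lie in $C\cup N$. By regularity, all $F$-neighbours of vertices in $\iota(C)$ lie in $\iota(C\cup N)$. As $|C\cup N|<|V(F)|$, the set $\iota(N)\subseteq Z_e$ separates $F$. Now $3$-connectivity yields $\iota(N)=Z_e$ and $e\in O$, contrary to the hypothesis.

So~(a) holds, and $\iota$ is an isomorphism from $F_\star$ to $F$. If an edge $f$ of $F_\star$ corresponds to $e_0$ under some isomorphism, then $\iota(f)\in O$. The preimage of the third vertex of $Z_{\iota(f)}$ then lies in $Y(f)$. Since $|Y(f)|=3$, among any four copies of $F$ in which $f$ corresponds to $e_0$ there are two sharing a vertex outside $f$.
\end{proof}

The next lemma explains why the prism is the only sporadic case.

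\begin{lemma}\label{lem:vt}
Let $F$ be a connected, vertex-transitive graph of degree $d\ge3$ that is neither complete multipartite nor the prism. Then $F$ is $3$-connected and has an edge $e$ with a non-neighbour $y$ such that $F-(e\cup\{y\})$ is connected.
\end{lemma}

\begin{proof}
By a theorem of Watkins and Mader (see~\cite[Theorem~3.4.2]{GR}), the connectivity of $F$ is at least $\frac23(d+1)$. So $F$ is $3$-connected, and it is $4$-connected if $d\ge4$. A graph all of whose edges are dominating is complete multipartite, because non-adjacency is then transitive. This settles the case $d\ge4$.

Let $d=3$. The cubic graphs with at most six vertices are $K_4$, $K_{3,3}$, and the prism, so $|V(F)|\ge8$. As $F\ne K_4$, some edge $e=xz$ lies in no triangle. The graph $F'=F-\{x,z\}$ is connected. It has four vertices of degree two, and its remaining vertices are the non-neighbours of $e$, of which there are at least two.

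Assume for contradiction that all non-neighbours of $e$ are cut vertices of $F'$. Then $F'$ has at least two end blocks. Since $\delta(F')\ge2$, each of them has at least two vertices that are not cut vertices. Only the four vertices of degree two are available for this purpose. So there are exactly two end blocks, both are triangles, and these four vertices are their non-cut vertices.

By vertex-transitivity $x$ lies in a triangle. Hence its two neighbours in $F'$ are adjacent, and they belong to the same end block. They are separated from $z$ by $x$ and the cut vertex of this block, contrary to $3$-connectivity.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Corollary~\ref{cor:pos}, let $F$ be an inseparable graph that is not on the list.

Suppose first that $F$ is not vertex-transitive. Being connected, it has an edge $xz$ whose ends lie in different orbits. Order $V(F)$ so that the orbit of $x$ precedes all other vertices. By~\cite[Corollary~3.2]{RRS}, for every ordered inseparable graph $F$ and every $r$ there is an ordered graph $G\lra(F)_r$ in which every copy of $F$, induced or not, is order-isomorphic to $F$. Every embedding $\theta$ of $F$ into this graph is an automorphism followed by an order-preserving embedding, whence $\theta(x)<\theta(z)$. So $G$ does not contain two copies of $F$ glued along $xz$ in opposite directions.

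Now suppose that $F$ is vertex-transitive. It is not a cycle, so its degree is at least three. It is regular and not on the list, so it is not complete multipartite. By Lemmas~\ref{lem:vt} and~\ref{lem:nobook} there is an edge $e$ such that for every $r$ some graph $G\lra(F)_r$ contains no $B_4(F,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:books}]
Parts~(a) and~(b) follow from Lemmas~\ref{lem:dom} and~\ref{lem:nobook}.

Let $F$ be the complement of the Petersen graph. It is arc-transitive and $6$-regular, and hence $4$-connected by the bound of Watkins and Mader. Every edge has exactly one non-neighbour, namely the common neighbour of its ends in the Petersen graph.

Order the vertices of a graph $G$. The \emph{type} of an edge $f$ in a copy of $F$ records whether its non-neighbour lies before, between, or after the ends of $f$. The other seven vertices outside $f$ form the \emph{near set} of $f$ in this copy. All three types occur in every copy. This is witnessed by the first vertex, by the last vertex, and by a monotone path of length two in the Petersen graph, which exists because that graph is not bipartite.

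Call a type \emph{frequent} at $f$ if $f$ has this type in $49$ copies with disjoint near sets. For every other type choose a maximal family of copies with disjoint near sets, and let $K(f)$ be the union of $f$ and all these near sets. Colour $E(G)$ according to Fact~\ref{fact:DBE}, and refine the colouring by recording the frequent types. The number of colours is an absolute constant.

In a monochromatic copy of $F$, the near set of any edge $f$ avoids $K(f)$. So the type of $f$ is frequent at $f$. Since all types occur and are recorded, all three are frequent at every edge $f$ of this copy. For one such edge choose, independently and uniformly, one of the $49$ copies of each type. The probability that the near set of one chosen copy meets another chosen copy is at most $6\cdot\frac{8}{49}<1$. The three non-neighbours are distinct because of their positions. So some choice forms a copy of $B_3(F,e)$.
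\end{proof}

\section{Forests of highly connected pieces}\label{sec:sep}

\begin{fact}\label{fact:pieces}
Let $F$ be the union of a forest of copies. Then all members are induced in $F$, and every $4$-connected subgraph of $F$ is contained in a member. If two distinct members contain the edge $e$, then no component of the graph $F-e$, obtained by deleting both ends of $e$, meets both of them.
\end{fact}

\begin{proof}
We use induction on the number of members. The last member is attached along a clique with at most two vertices. It adds no edges between old vertices, and its connector cannot separate a $4$-connected subgraph. If it is one of the two members containing $e$, then its connector is $e$, which separates it from the other one. Otherwise it merges no components of the graph obtained by deleting the ends of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose first that the condition holds. Let $\cA$ consist of the members other than the single edges and the non-maximal $4$-connected ones. Then $\cA$ is nonempty, and every member is isomorphic to a subgraph of a graph in $\cA$. All arcs of graphs in $\cA$ are free by the results of \S\ref{sec:pos}.

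If an arc $(x,z)$ of $A\in\cA$ does not belong to a reversible edge, then $A$ is a maximal complete multipartite member, and $x$, $z$ lie in classes of distinct sizes $p$, $q$. Under every ordering of $V(F)$, the directed cycle in $D(A,p,q)$ has an increasing arc, and some embedding of $A$ into $F$ sends $(x,z)$ to this arc. So Lemma~\ref{lem:forest} applies to $\cA$.

The enumeration of a forest of copies may start with any member; the proof of this in~\cite[Fact~2.6]{RRS} does not use that the members are isomorphic. Given a forest of copies of $F$, we replace each copy of $F$ by its own members, starting with one that contains the connector. This yields a forest with the same union to which Lemma~\ref{lem:forest} applies. Hence $F$ is forcing.

Now suppose that a maximal $4$-connected member $B$ violates the condition. By Fact~\ref{fact:pieces} and maximality, every copy of $B$ in $F$ is a member. For every such copy and each of its non-dominating edges $e$, choose a non-neighbour of $e$ within this copy. Let $Z_e$ consist of $e$ and all vertices chosen for it. By Fact~\ref{fact:pieces} these vertices lie in distinct components of $F-e$, and $Z_e$ spans no edge besides $e$. If $B$ is complete multipartite, we fix an acyclic digraph $D(B,p,q)$ and order $V(F)$ so that all its arcs are increasing. Otherwise we order $V(F)$ arbitrarily. Given $r$, apply Proposition~\ref{prop:con} with $t=|V(F)|$ and $\ell=|V(B)|$.

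Let $B_\star$ be a copy of $B$ in $G$ and suppose that~(b) holds for $W=V(B_\star)$. Set $I=\iota^{-1}(e)$. If $C\subseteq I$, then $\iota(C\cup N)\subseteq Z_e$, and the vertices of $C$ have degree at most one in $G[W]$, which is false. So $G[C\setminus I]$ has a component $C_0$. Its neighbours in $W\setminus C_0$ lie in $I\cup N$. Those outside $I$ are mapped to vertices of $Z_e$ in the component of $F-e$ that contains $\iota(C_0)$, so there is at most one of them. Thus at most three vertices separate $C_0$ from $D$, contrary to $B_\star$ being $4$-connected. Therefore~(a) holds, and $\iota$ maps $B_\star$ isomorphically onto a member.

If $B$ is not complete multipartite, then it has a non-dominating edge $e_0$. Every copy of $B$ in $G$ in which an edge $f$ is non-dominating meets $Y(f)$. So $G$ contains no $B_{3t+1}(B,e_0)$ and hence no $B_{3t+1}(F,e_0)$.

If $B$ is complete multipartite, then in every copy of $B$ in $G$ the arcs from classes of size $p$ to classes of size $q$ are increasing. So $G$ does not contain two copies of $F$ glued in opposite directions along such an edge of $B$. In both cases the excluded forest does not depend on $r$, and $F$ is not forcing.
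\end{proof}

\end{document}
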